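# Noise-Induced Stabilization Holds on Finite Lattices and Fails in the Continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herzog and Mattingly proved that additive noise stabilizes the explosive ODE $\dot z=p(z)$ for every complex polynomial $p$ of degree $n+1\ge2$. We ask whether the same is true of the field equation
$$du=[\Delta u+p(u)]\,dt+dW.$$
On every finite lattice it is. With elliptic noise and any polynomial coupling of lower order, the system is non-explosive and uniformly ergodic, and its stationary moments are finite exactly below order $2n$. On the torus it is not. For every $p$, in every dimension, spatially analytic noise that forces a nonconstant Fourier mode produces explosion with positive probability from every initial condition, and no invariant probability measure exists. For cubic $p$ on the circle, the same holds for nondegenerate noise of any positive Hölder regularity.

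## 1. Introduction

The subject of this paper is the complex-valued equation
$$du=[\Delta u+p(u)]\,dt+dW,\qquad u(0)=u_0\in C(\mathbf T^d;\mathbf C),\tag{1.1}$$
together with its spatial discretizations. Here $\mathbf T^d=(\mathbf R/2\pi\mathbf Z)^d$, $p$ is a complex polynomial of degree $n+1\ge2$, and $W$ is a Wiener process.

If nothing depends on $x$, then (1.1) becomes the planar equation
$$dz=p(z)\,dt+\sigma\,dB,\tag{1.2}$$
where $B$ is a complex Brownian motion. For $\sigma=0$, some of its solutions blow up. Herzog and Mattingly [13, 14] proved that for $\sigma>0$ the process is global and converges exponentially fast, uniformly in the initial condition, to a unique equilibrium. This equilibrium has a finite moment of order $\gamma$ exactly when $\gamma<2n$.

Equation (1.2) is the one-site case of the complex Langevin equation, which is used to simulate field theories with complex actions [1]. The method presupposes that the dynamics of many coupled sites does not run away and has an equilibrium. One would therefore like to know how far stabilization extends beyond the plane. We show that it extends to any finite number of sites, with the same exponent $2n$, and that it fails for (1.1). For example, let $W$ force the $k$th Fourier mode with amplitude $e^{-|k|}$. Then every spatial finite-difference discretization of (1.1) is uniformly ergodic, while (1.1) itself has no equilibrium.

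Planar stabilization was studied earlier in [4, 11, 20]. The closest result in several complex variables is that of Chen et al. [5]. They treat a quadratic system in $\mathbf C^2$ by reducing it to (1.2), and they raise the problem for more general systems. Leimbach and Scheutzow [16] showed that the stochastic flow of (1.2) is not strongly complete. That result concerns a continuum of *uncoupled* copies of (1.2), and it leaves open whether diffusion removes the singularities. Explosion for real-valued equations, as in [10], is a different matter, since there the one-site equation explodes too.

Without noise, Schochet [21] found explicit quadratic examples in which a complex pole reaches the real axis (see also [3]), and Sakajo [19] obtained periodic blow-up using one-sided Fourier series. Further global and singular solutions appear in [9, 12, 15, 17]. The solution of Nouaili and Zaag [17] is found by tuning finitely many parameters, and they suspect that it is unstable. We need singularities that withstand a random force acting right up to the blow-up time.

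Three ideas are borrowed from elsewhere. Bounding hitting probabilities by the flux of an invariant volume is classical [2]. Steering the noise into a set of explosive states follows de Bouard and Debussche [8]. Our treatment of the cubic equation perturbs an exact reduction found in the work of Clarkson and Mansfield [6], and it detects a singularity as the zero of a complex function, as Poláčik and Šverák [18] did for Burgers' equation.

Section 2 gives an informal account of the dichotomy. Section 3 states the theorems, and Section 4 isolates the estimates behind them. Finite systems are treated in Section 5, analytic noise in Section 6, and rough noise in Section 7. Section 8 lists what remains open. Two standard bounds on stochastic convolutions are proved in Appendix A.

## 2. Heuristic Discussions of the Lattice and the Continuum

Nothing in this section is used in the proofs.

### 2.1. Finitely many sites

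In the variable $w=z^{-n}$, the equation $\dot z=z^{n+1}$ reads $\dot w=-n$. A trajectory reaches height $R$ only if $|\operatorname{Im}w|\lesssim R^{-n}$, and it stays there for a time of order $R^{-n}$. If noise gives $w$ a bounded density, the stationary tail should therefore be $R^{-2n}$.

This computation uses only the transport of volume. A coupling of degree $n$ moves the dangerous set, but it barely changes volumes during one excursion. The computation should thus remain valid for any finite number of sites.

### 2.2. A continuum of sites

Finitely many points can avoid an explosive ray. A curve $x\mapsto u(t,x)$ that crosses the ray cannot be pushed off it by a small force. The question is then whether diffusion rescues the solution.

Suppose that $u$ extends holomorphically in $x$. Where $u$ is large, Cauchy's estimates make $\Delta u$ negligible compared with $u^{n+1}$, unless $u$ is much larger nearby. A holomorphic function that is much larger at one point than at another must meet the ray again, farther out. Iterating this produces a singularity.

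For rough noise there is no holomorphic extension. Our guide is then the solution
$$u=\frac{\psi_x}{\psi},\qquad \psi=e^{ix-3t}-r,\quad 0<r<1,$$
of $u_t=u_{xx}-2u^3-2u$. It blows up because the loop $\psi(t,\cdot)$ passes through the origin at nonzero speed. We will show that Hölder noise changes this speed very little.

## 3. Main Results: Ergodicity on the Lattice and Explosion in the Continuum

Consider first the system on $\mathbf C^N$
$$dz_j=[a_jz_j^{n+1}+F_j(z,\bar z)]\,dt+dB_j,\qquad j=1,\dots,N.\tag{3.1}$$
Here $a_j\neq0$, the $F_j$ are polynomials of degree at most $n$, and $B$ is a Brownian motion on $\mathbf R^{2N}$ with nondegenerate covariance. Let $P_t$ be its transition kernel.

**Theorem 3.2.** *For all $N,n\ge1$, the process (3.1) is non-explosive and has a unique invariant probability measure $\mu$. There are $C,c>0$ such that*
$$\sup_{z}\|P_t(z,\cdot)-\mu\|_{TV}\le Ce^{-ct}.$$
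*For $\gamma>0$, the moment $\int|z|^\gamma d\mu$ is finite if and only if $\gamma<2n$.*

For (1.1), we take spatially homogeneous noise
$$W(t,x)=\sum_{k\in\mathbf Z^d}\sigma_ke^{ik\cdot x}B_k(t),\qquad\sigma_k\ge0,\tag{3.3}$$
with independent complex Brownian motions $B_k$. Let $\zeta$ be the lifetime of the maximal mild solution in $C(\mathbf T^d)$.

**Theorem 3.4.** *Assume one of the following.*

*(A) We have $\sigma_k\le Ce^{-c|k|}$ for some $C,c>0$, and $\sigma_k>0$ for some $k\ne0$.*

*(B) We have $d=1$ and $\deg p=3$, every $\sigma_k$ is positive, and $\sum|k|^\delta\sigma_k^2<\infty$ for some $\delta>0$.*

*Then for all $R,T>0$,*
$$\inf_{\|u_0\|_\infty\le R}\mathbf P_{u_0}(\zeta\le T)>0.\tag{3.5}$$
*For every $u_0$, almost surely $\|u(t)\|_\infty\to\infty$ as $t\uparrow\zeta$, whether or not $\zeta$ is finite. There is no invariant probability measure on $C(\mathbf T^d)$.*

**Remark 3.6.** If only $\sigma_0$ is positive, the equilibrium of (1.2) is an invariant measure carried by the constants. So, among exponentially decaying spectra with $\sigma_0>0$, an invariant probability measure exists if and only if the noise is constant in space. If all $\sigma_k$ are positive, the restriction of $W$ to a finite grid is nondegenerate, and Theorem 3.2 applies to the discretized equation.

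Explosion is in fact certain for almost every finite-mode perturbation of (1.2).

**Theorem 3.7.** *Let $\mathcal K\subset\mathbf Z^d$ be a finite set containing a nonzero vector, let $\sigma_k=0$ for $k\notin\mathcal K$, and fix a constant $u_0$. For Lebesgue-almost every $(\sigma_k)\in(0,\infty)^{\mathcal K}$, we have $\zeta<\infty$ almost surely.*

Case (B) rests on the next result. It requires neither homogeneity nor nondegeneracy, so it also covers real-valued noise.

**Theorem 3.8.** *Let $d=1$, $\deg p=3$ and $W=\sum_jf_j\beta_j$. Assume that the $\beta_j$ are independent real Brownian motions and that $\sum_j\|f_j\|^2_{C^{2\alpha}}<\infty$ for some $\alpha>0$. For every $\delta>0$ there is a nonempty open set $\mathcal O\subset C^1(\mathbf T;\mathbf C)$ such that, for each $u_0\in\mathcal O$, with probability at least $1-\delta$,*
$$\zeta\le\delta\quad\text{and}\quad c\le(\zeta-t)\|u(t)\|_\infty\le C\ \text{ for all }t<\zeta.$$
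*The constants $c,C>0$ depend only on $p$.*

For comparison, the cubic ODE blows up at the slower rate $(\zeta-t)^{-1/2}$.

## 4. Proving the Main Results: An Outline

For (3.1), we write $|z|=\max_j|z_j|$ and $\langle z\rangle=1+|z|$. The main estimate says that the process very probably halves its size in the time dictated by scaling.

**Proposition 4.1.** *Let $m\ge1$, $s=n-\frac1{2m}$ and $c_0=N(n+2)$. There are $T,C,K_0$ with the following property. If $K\ge K_0$ and $|z(0)|\le2K$, there is a stopping time $\theta\le TK^{-n}$, preceding explosion, such that*
$$\sup_{t\le\theta}|z(t)|\le2K^{m+1},\qquad\int_0^\theta|z|^s\,dt\le CK^{s-n},$$
$$\mathbf P\big(\theta\ge K^{-n},\ |z(\theta)|\le K\big)\ge1-CK^{c_0-mn}.$$

We call the event in the last line a *success at scale $K$*.

For analytic noise, the main estimate is deterministic. Let $D_r$ be the closed Euclidean ball of radius $r$ about $0$ in $\mathbf C^d$, and let $\Delta=\sum_j\partial_{x_j}^2$ with holomorphic derivatives.

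**Proposition 4.2.** *Fix $r,\Gamma>0$ and $\lambda\in(0,1)$. There is $K_0\ge2$ such that the following holds for $K\ge K_0$. Let $v$ be continuous on $[0,T]\times D_r$, $C^1$ in $t$ and holomorphic in $x$, with*
$$|v_t-\Delta v-v^{n+1}|\le\Gamma(1+|v|^n).\tag{4.3}$$
*Suppose that $|v(0,0)|\le(1-\lambda)K$ and that $|v(0,x_0)-K|\le\Gamma$ for some $x_0\in D_{r/2}$. Then $T<(1+\lambda)/(nK^n)$.*

We solve (1.1) pathwise, in the form
$$u(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}p(u(s))\,ds+Z(t),\qquad Z(t)=\int_0^te^{(t-s)\Delta}dW(s).\tag{4.4}$$
Picard iteration gives a unique maximal solution, which is strong Markov [7]. Its norm tends to infinity at $\zeta$ if $\zeta<\infty$. The lifetime is lower semicontinuous in $(u_0,Z)$, and before that time the solution depends continuously on $(u_0,Z)$.

Suppose that the noise is (3.3) and that $Z$ has continuous paths in a separable Banach space $X$ of functions. If $f$ is a finite linear combination of forced modes, then
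$$\mathbf P\Big(\sup_{s\le t}\|Z(s)-\tfrac stf\|_X\le\delta\Big)>0\qquad\text{for all }t,\delta>0.\tag{4.5}$$
Indeed, a centered Gaussian measure charges every ball about the origin, and the path $\frac stf$ is a Cameron–Martin shift.

To prove Theorem 3.4, it suffices to prove (3.5). Consider successive visits of $u$ to the ball $\{\|u\|_\infty\le R\}$, separated by at least one unit of time. By (3.5), each is followed within one unit by explosion with conditional probability bounded below. There are thus finitely many visits, almost surely, and so $\|u(t)\|_\infty\to\infty$. An invariant probability measure $\pi$ would then satisfy
$$\pi(\|u\|_\infty\le R)=\mathbf P_\pi(t<\zeta,\ \|u(t)\|_\infty\le R)\to0$$
for every $R$, which is impossible.

## 5. Stabilization of Finite Systems

Multiplying each coordinate by a constant, we assume that $a_j=1$. For $K\ge1$, write
$$K^{-1}z(K^{-n}t)=\eta(t)+\omega(t),\qquad\omega(t)=K^{-1}B(K^{-n}t).$$
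The path $\omega$ has the law of $K^{-1-n/2}B$. As long as $|\omega|\le2/K$,
$$\dot\eta_j=\eta_j^{n+1}+e_j(t,\eta),\qquad|e|\le\frac CK\langle\eta\rangle^n,\qquad|D_\eta e|\le\frac CK\langle\eta\rangle^{n-1}.\tag{5.1}$$

### 5.1. Proof of Proposition 4.1

Put $R=K^m$. For $|\eta|\le R$, the choice of $s$ gives $K^{-1}\langle\eta\rangle^n\le CK^{-1/2}\langle\eta\rangle^s$.

*Step 1: a bounded function that increases along trajectories.* Along $\dot z=z^{n+1}$, with $z=re^{i\varphi}$, the function $-r^{s-n}\cos n\varphi$ has derivative
$$r^s\big[(n-s)\cos^2n\varphi+n\sin^2n\varphi\big]\ge(n-s)r^s.$$
Multiply this function by a smooth cutoff of $r/r_0$ that vanishes for $r\le r_0$ and equals one for $r\ge2r_0$. The resulting function $\Theta$ is bounded and has bounded gradient. By scaling, its derivative along the flow is at least $(n-s)r^s-Cr_0^s$.

Choose $r_0$ small and then $K_0$ large. While $|\omega|\le2/K$ and $|\eta|\le R$, we obtain
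$$\frac d{dt}\sum_j\Theta(\eta_j)\ge\frac{n-s}2\big(|\eta|^s-2^{-s-1}\big),$$
and therefore
$$\int_0^t|\eta|^s\le C_1+2^{-s-1}t.\tag{5.2}$$

Fix $T>2^{s+1}C_1+2$. Let $\vartheta$ be the first time $t$ at which $|\omega|=1/K$, or $|\eta|=R$, or both $t\ge1$ and $|\eta|\le\frac12$. By (5.2), $\vartheta<T$. The time $\theta=K^{-n}\vartheta$ satisfies the two pathwise bounds, and the third alternative is a success. Since
$$\mathbf P\Big(\sup_{t\le T+1}|\omega|\ge1/K\Big)\le Ce^{-cK^n},$$
it remains to bound the probability of reaching $R$ while the noise is small.

*Step 2: transport of volume.* Fix a path with $|\omega|\le2/K$ on $[0,T]$. We claim that
$$\operatorname{Leb}\{\eta(0):|\eta(0)|\le4,\ |\eta|\text{ reaches }R/2\text{ by time }T\}\le CR^{-n}.\tag{5.3}$$
Let $\pi(d\eta)=\prod_j(1+|\eta_j|^{2n+2})^{-1}d\eta$. The divergence of the field (5.1) with respect to $\pi$ is
$$\sum_j\frac{2(n+1)\operatorname{Re}\eta_j^n}{1+|\eta_j|^{2n+2}}+O(K^{-1}\langle\eta\rangle^n).$$
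This is $O(\langle\eta\rangle^s)$ for $|\eta|\le R$. By (5.2) and Liouville's formula, the flow changes $\pi$-volume by a bounded factor up to time $T$, along trajectories that have not yet reached $R/2$.

For each $t\le T$, the initial points of those trajectories that also satisfy $|\eta(t)|\ge R/4$ thus have measure at most
$$C\pi(|\eta|\ge R/4)\le CR^{-2n}.$$
A trajectory needs time at least $cR^{-n}$ to pass from $R/4$ to $R/2$. Integration over $t$ proves (5.3).

*Step 3: smoothing.* Fix a small $t_0\in(0,1)$, independent of $K$. On the event $E=\{\sup_{t\le t_0}|\omega|\le1/K\}$, the process $\xi=\eta+\omega$ stays in $\{|\xi|\le4\}$ until $t_0$. Its drift has a Lipschitz constant $L$ there, independent of $K$.

On $[0,t_0]$, write $\omega$ as a Brownian bridge plus $(t/t_0)G$, where $G=\omega(t_0)$ is independent of the bridge. The density of $G$ is at most $CK^{c_0}$. For a fixed bridge and two values $G,G'$ compatible with $E$, Gronwall's inequality gives
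$$|\xi(t_0)-\xi'(t_0)|\ge(1-Lt_0e^{Lt_0})|G-G'|\ge\tfrac12|G-G'|.$$
Hence the law of $\xi(t_0)$, restricted to $E$, has density at most $CK^{c_0}$.

Now restart (5.1) from $\xi(t_0)$ with the independent path $\omega(t_0+\cdot)-\omega(t_0)$. This changes $\eta$ by at most $1/K$. By (5.3), the remaining failure probability is at most $CK^{c_0}R^{-n}$. ∎

### 5.2. Proof of Theorem 3.2

Take $m$ with $mn>c_0+n$, and let $\tau_R$ be the hitting time of $\{|z|\ge R\}$.

*Non-explosion.* Apply Proposition 4.1 repeatedly at one scale $K$. Each success takes time at least $K^{-n}$. For $|z|\le2K$ and $t\ge1$, it follows that
$$\mathbf P_z(\tau_{3K^{m+1}}\le t)\le CtK^{c_0+n-mn}.$$
Letting $K\to\infty$ proves non-explosion. Since $m$ can be arbitrarily large, we also obtain, for every $\delta>0$,
$$\sup_{|z|\le1}\mathbf P_z(\tau_R\le t)\le C_\delta\,tR^{\delta-n},\qquad R,t\ge1.\tag{5.4}$$

*Uniform ergodicity.* Let $K_i=2^iK_0$. Enlarge $K_0$ so that the failure probabilities at these scales sum to at most $\frac12$ and $\sum_iTK_i^{-n}\le1$. Given $z$, choose $i$ with $|z|\le2K_i$. Apply the proposition at scales $K_i,K_{i-1},\dots,K_0$, stopping at the first failure.

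With probability at least $\frac12$, all attempts succeed. The process is then in $\{|z|\le K_0\}$ at a stopping time in $[K_0^{-n},1]$. By ellipticity, transition densities are bounded below on compact sets for times in $[1,2]$. Thus
$$P_2(z,\cdot)\ge c\nu\qquad\text{for all }z,$$
where $c\in(0,1)$ and $\nu$ is the uniform law on the unit ball. Doeblin's theorem gives the unique measure $\mu$ and the convergence rate. Moreover, on every compact set $\mu$ dominates a positive multiple of Lebesgue measure.

*Moments below $2n$.* Set
$$G_\Lambda=\sup_z\mathbf E_z\int_0^{K_0^{-n}}(|z|^s\wedge\Lambda)\,dt<\infty.$$
The same descent, restarted upon failure, gives $G_\Lambda\le C\sum_iK_i^{s-n}+\frac12G_\Lambda$. Letting $\Lambda\to\infty$ yields $\sup_z\mathbf E_z\int_0^t|z|^s\le Ct$ for $t\ge1$. By (5.4) and the strong Markov property at $\tau_R$,
$$\mathbf E_\nu\int_0^t1_{\{|z|\ge R\}}\le Ct^2R^{\delta-n-s}.$$

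Write $P_2=c\nu+(1-c)Q$ with $Q$ a Markov kernel. Invariance gives
$$\mu=c\sum_{i<k}(1-c)^i\nu Q^i+(1-c)^k\mu Q^k.$$
Since $(1-c)Q\le P_2$,
$$2\mu(|z|\ge R)=\mathbf E_\mu\int_0^21_{\{|z|\ge R\}}\le\mathbf E_\nu\int_0^{2k}1_{\{|z|\ge R\}}+2(1-c)^k.$$
Take $k=\lceil\log^2R\rceil$. As $\delta$ and $n-s$ can be arbitrarily small, all moments of order below $2n$ are finite.

*The moment of order $2n$.* Fix a large $K$ and a path with $|\omega|\le1/K$ on $[0,1]$. Such paths have positive probability. Put $w=\eta_1^{-n}$, taking $\eta_1$ on the principal branch, and consider the region
$$|\operatorname{Im}w|\le\operatorname{Re}w\le\tfrac12,\qquad|\eta_j|\le\tfrac12|\eta_1|\quad(j\ge2).$$
There, (5.1) gives
$$\dot w=-n+O(K^{-1}|w|^{1/n}),\qquad\frac d{dt}\log|\eta_1|\ge(2^{-1/2}-C/K)|\eta_1|^n.$$
On the face $|\eta_j|=\frac12|\eta_1|$, we have $\frac d{dt}\log|\eta_j|\le(2^{-n}+C/K)|\eta_1|^n$. So trajectories can leave only through the faces $\operatorname{Im}w=\pm\operatorname{Re}w$, and they cross these transversally.

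Fix $\operatorname{Re}w(0)=a\in[\frac14,\frac12]$ and $\eta_j(0)$ with $|\eta_j(0)|\le\frac14$ for $j\ge2$. Let $b=\operatorname{Im}w(0)$ vary in $[-a,a]$. The values leading to the two exits form disjoint, relatively open sets containing $a$ and $-a$, respectively. Hence some $b_*\in(-a,a)$ gives a solution $\eta^*$ that never leaves. It blows up at a time $t_*\le1$, and
$$|\eta^*(t)|^n=\frac1{n(t_*-t)}+O\big((t_*-t)^{1/n-1}\big).$$

For a nearby $b$, let $D=|\eta-\eta^*|$. While $D\le\frac12|\eta^*|$,
$$\dot D\le\big[(n+1)|\eta^*|^n+C|\eta^*|^{n-1}(1+D)\big]D.$$
While also $\int_0^t|\eta^*|^{n-1}D\le1$, this implies
$$D\le C|b-b_*|(t_*-t)^{-1-1/n}.$$
That bound makes both $D/|\eta^*|$ and the integral $O(|b-b_*|/(t_*-t))$. Both conditions therefore persist as long as $t_*-t\ge C'|b-b_*|$.

Over this time interval, $\int|\eta|^{2n}dt\ge c/|b-b_*|$ when $b$ is close to $b_*$. The right side is not integrable in $b$. Tonelli's theorem and the local lower bound on $\mu$ give $\mathbf E_\mu\int_0^{K^{-n}}|z|^{2n}dt=\infty$. By stationarity, $\int|z|^{2n}d\mu=\infty$. ∎

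## 6. Explosion under Analytic Noise

Multiplying $u$ by a constant, we assume that $p$ is monic. The form (3.3) is preserved, because each $B_k$ is rotation invariant.

### 6.1. Holomorphic solutions cannot cross the explosive ray

We use a classical Schottky-type bound.

**Lemma 6.1.** *Let $f$ be holomorphic on $\{|x|<\varrho\}\subset\mathbf C^d$. If $|f(0)|\le L$ and $f$ omits $[L,\infty)$, then $|f(x)|\le9L(1-|x|/\varrho)^{-2}$.*

*Proof.* The function $g=\sqrt{L-f}$ has positive real part. The Schwarz lemma on the complex line through $0$ and $x$ gives $|g(x)|\le2|g(0)|/(1-|x|/\varrho)$. Finally, $|g(0)|^2\le2L$. ∎

*Proof of Proposition 4.2.* Suppose that $T\ge(1+\lambda)/(nK^n)$, and let $\kappa=1/(4n+7)$. Call a triple $(s,\varrho,L)$ *admissible* if
$$|v(s,0)|\le(1-\lambda)L\quad\text{and}\quad|v(s,x)-L|\le\Gamma\ \text{ for some }x\in D_\varrho.$$
Take an admissible triple with $L\ge K_0$. Put $\delta=L^{-\kappa}$ and $s_1=s+(nL^n)^{-1}$, and assume that $\varrho+2\delta\le r$ and $s_1\le T$. We claim that there is an admissible triple $(s',\varrho+2\delta,L')$ with $s'\in[s,s_1]$ and $L'\ge L^{1+\kappa}$.

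Let $M(t)=\max_{D_{\varrho+\delta}}|v(t,\cdot)|$. Let $s'$ be the first $t\in[s,s_1]$ with $M(t)\ge L^{1+4\kappa}$, or $s_1$ if there is none. On $[s,s')\times D_\varrho$, Cauchy's estimate gives
$$|\Delta v|\le2dL^{1+6\kappa}.$$

We first show that $M(s')\ge L^{1+4\kappa}$. Only the case $s'=s_1$ needs proof. While $|v(t,x)|\ge L/2$, the function $w=v(t,x)^{-n}$ satisfies $|\dot w+n|\le CL^{6\kappa-1}$. Hence
$$|w(t)-L^{-n}+n(t-s)|\le CL^{6\kappa-1-n}.$$
This keeps $|v(t,x)|$ above $L/2$ until $s_1$. It also gives
$$|v(s_1,x)|\ge cL^{1+(1-6\kappa)/n}\ge L^{1+4\kappa},$$
because $(1-6\kappa)/n>4\kappa$ and $K_0$ is large.

Next we control the center. The function $q(t)=L^{-1}|v(s+L^{-n}t,0)|$ satisfies
$$\dot q\le q^{n+1}+CL^{6\kappa-1}(1+q^n),\qquad q(0)\le1-\lambda,$$
up to time $L^n(s'-s)\le1/n$. The solution of $\dot q=q^{n+1}$ started at $1-\lambda$ lives longer than $1/n$. By comparison,
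$$|v(s',0)|\le C_\lambda L\le(1-\lambda)L^{1+\kappa}.$$

If $v(s',\cdot)$ omitted $[L^{1+\kappa},\infty)$ on $D_{\varrho+2\delta}$, Lemma 6.1 would give $M(s')\le9r^2L^{1+3\kappa}<L^{1+4\kappa}$. So it takes a real value $L'\ge L^{1+\kappa}$ there. This proves the claim.

Start from $(0,r/2,K)$ and iterate. The successive levels satisfy $L_j\ge K^{(1+\kappa)^j}$. For large $K_0$,
$$\sum_j2L_j^{-\kappa}<\frac r2,\qquad\sum_j\frac1{nL_j^n}<\frac{1+\lambda}{nK^n}\le T.$$
The iteration therefore never stops. Then $v$ is unbounded on a compact set, a contradiction. ∎

### 6.2. The equation on complex tubes

Put $\|f\|_y=\sup_{x\in\mathbf T^d}|f(x+iy)|$. For compact convex $Y\subset\mathbf R^d$, let $X_Y$ be the completion of the trigonometric polynomials under $\|f\|_Y=\sup_{y\in Y}\|f\|_y$. It is a separable Banach algebra on which $e^{t\Delta}$ is a strongly continuous contraction semigroup. Under (A), $Z$ has continuous paths in $X_Y$ whenever $Y$ lies in a small enough ball about $0$. For finitely many modes, any $Y$ will do.

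If $u_0\in X_Y$, then (4.4) has a maximal solution in $X_Y$, with lifetime $\zeta_Y$. Its restriction to $\mathbf T^d+iy$ solves (1.1) with data $u_0(\cdot+iy)$ and amplitudes $\sigma_ke^{-k\cdot y}$. Let $\zeta_y\ge\zeta_Y$ be the lifetime of this shifted problem, so that $\zeta_0=\zeta$.

By the three-lines theorem, $y\mapsto\|f\|_y$ is convex. The norm over a simplex is therefore attained at a vertex, and
$$\zeta_S=\min_j\zeta_{y_j}\qquad\text{for a simplex }S\text{ with vertices }y_j.\tag{6.2}$$

In the interior of the tube, Cauchy's estimates show that $v=u-Z$ is a classical solution of $v_t=\Delta v+p(v+Z)$. It satisfies (4.3) whenever $\|Z\|_Y\le1$.

**Lemma 6.3.** *Fix a closed ball $Y$ about $0$, a vector $k\in\mathbf Z^d\setminus\{0\}$, and $\Gamma_0>0$. For all sufficiently large $A$, the bounds*
$$\|u_0-Ae^{ik\cdot x}\|_Y\le\Gamma_0,\qquad\sup_{t\le1}\|Z(t)\|_Y\le1$$
*imply $\zeta\le CA^{-n}$.*

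*Proof.* Choose a nondegenerate simplex $S\subset Y$ with vertices $0,y_1,\dots,y_d$ such that the numbers $k\cdot y_j$ are equal and positive. Choose a closed ball in the interior of $S$, with center $y_c$ and radius $r$. Set
$$y_*=y_c-\frac{rk}{4|k|},\qquad K=Ae^{-k\cdot y_*},$$
and fix $\lambda>0$ with $e^{-r|k|/4}<1-\lambda$. For large $A$,
$$|u_0(iy_*)-K|\le\Gamma_0,\qquad|u_0(iy_c)|\le(1-\lambda)K,\qquad\|u_0\|_{y_j}\le(1-\lambda)K.$$

Let $T=(1+\lambda)/(nK^n)$. For $1\le j\le d$, equation (4.4) gives
$$\|v(t)\|_{y_j}\le(1-\lambda)K+\int_0^t\big[\|v\|_{y_j}^{n+1}+C(1+\|v\|_{y_j}^n)\big]ds.$$
Since $(1-\lambda)^{-n}>1+\lambda$, ODE comparison shows that $\zeta_{y_j}>T$ for large $A$.

If also $\zeta>T$, then $\zeta_S>T$ by (6.2). This contradicts Proposition 4.2, applied on the complex ball of radius $r$ about $iy_c$. ∎

### 6.3. Proof of Theorem 3.4 under (A)

Let $\|u_0\|_\infty\le R$, and fix $k\ne0$ with $\sigma_k>0$. We prescribe the noise on three consecutive intervals, restarting $Z$ at the beginning of each. By (4.5) and independence, the resulting event has a positive probability that does not depend on $u_0$.

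First we gain analyticity. The Gaussian kernel gives
$$\|e^{t\Delta}f\|_{y+y'}\le e^{|y'|^2/(4t)}\|f\|_y.$$
Thus $e^{(t-s)\Delta}$ extends a bounded holomorphic function from the tube $|y|\le s$ to the tube $|y|\le t$, at the cost of a factor $e^{(t-s)/4}$. Require $|Z|\le1$ on a fixed tube. For small $t_1$, depending on $R$, Picard iteration then converges in the norm $\sup_{|y|\le t\le t_1}\|u(t)\|_y$. It gives $\|u(t_1)\|_Y\le2R+2$, where $Y=\{|y|\le t_1/2\}$.

Next, choose $A$ as in Lemma 6.3 with $\Gamma_0=2R+4$. On an interval of length $t_2$, require
$$\|Z(s)-(s/t_2)Ae^{ik\cdot x}\|_Y\le1.$$
If $t_2$ is small, depending on $A$ and $R$, the nonlinear term in (4.4) has norm at most $1$. Hence $\|u(t_1+t_2)-Ae^{ik\cdot x}\|_Y\le\Gamma_0$.

Finally, require $\|Z\|_Y\le1$ for one unit of time. Lemma 6.3 gives $\zeta\le t_1+t_2+CA^{-n}$, which can be made smaller than $T$. This proves (3.5). ∎

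### 6.4. Proof of Theorem 3.7

Fix the amplitudes, and let $Y$ be a closed ball with center $y$ and radius $2r$. We first show that $\zeta_Y<\infty$ almost surely.

Almost surely, there are infinitely many intervals $[2j,2j+2]$ on which the restarted convolution satisfies $\|Z\|_Y\le1$. Suppose that $\zeta_Y=\infty$, and shift one such interval to $[0,2]$. Let $t\in[0,1]$ and $x\in\mathbf T^d+iy$, and put $L=2|v(t,x)|+K_0$.

The solution survives on $[t,t+1]$. Proposition 4.2 with $\lambda=\frac12$ therefore shows that $v(t,\cdot)$ omits $[L,\infty)$ on $x+D_{r/2}$. By Lemma 6.1, $|v(t,\cdot)|\le36L$ on $x+D_{r/4}$. Chaining these balls along the torus and using Cauchy's estimate, we find
$$\|v(t)\|_y+|\Delta v(t,iy)|\le C(1+|\xi(t)|),\qquad\xi(t)=v(t,iy).$$

In particular, $|\dot\xi-\xi^{n+1}|\le C(1+|\xi|^n)$. Choose a constant $R$ so large that $|\xi|\ge R$ implies
$$|\xi^{-n}|<\tfrac14\quad\text{and}\quad\tfrac d{dt}\operatorname{Re}\xi^{-n}\le-\tfrac12.$$
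These cannot both hold throughout $[0,1]$, so $|\xi|<R$ at some time in that interval. Consequently $\liminf_{t\to\infty}\|u(t)\|_y<\infty$. By Theorem 3.4 for the shifted problem, this has probability zero.

Apply this conclusion to all rational balls. By (6.2), the random set $\{y:\zeta_y=\infty\}$ almost surely lies in an affine hyperplane, and so is Lebesgue-null. By Fubini's theorem, $\mathbf P(\zeta_y=\infty)=0$ for almost every $y$.

Let $E\subset\mathbf R^{\mathcal K}$ consist of the vectors $(\log\sigma_k)$ for which $\mathbf P(\zeta=\infty)>0$. This set is Borel, by lower semicontinuity of the lifetime. A shift does not change the constant $u_0$. We have thus shown that for every $l\in\mathbf R^{\mathcal K}$,
$$\int_{|y|\le1}1_E\big(l-(k\cdot y)_{k\in\mathcal K}\big)\,dy=0.$$
Integrating over $l$ shows that $E$ is null. ∎

## 7. Explosion under Rough Noise: The Cubic Case

After an affine change of $u$, we may take $p(u)=-2u^3+b_1u+b_0$. We may also assume that $\alpha\le\frac16$. In this section, $\|\cdot\|$ is the $L^2$ norm. Let $\phi=e^{ix}-1$, and let $\mathcal O$ consist of the functions
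$$u_0=\frac{\phi'}{\phi+\epsilon}+V_0,\qquad\|V_0\|_{C^1}<\kappa/4.$$
We will fix a small absolute constant $\kappa$ and then take $\epsilon$ small. Put $V=e^{t\Delta}V_0+Z$.

Until Section 7.4, we assume that $V_0$ and the $f_j$ are smooth and that only finitely many $f_j$ are nonzero. Then $u$ is smooth in $x$ before $\zeta$. All constants will depend on the noise only through $\alpha$ and an upper bound for $\sum\|f_j\|^2_{C^{2\alpha}}$.

### 7.1. A partial Hopf–Cole transformation

Define
$$g=u_x+u^2,\qquad Q=u_{xx}+3uu_x-\tfrac12p(u).$$
Then
$$u_{xx}+p(u)=3g_x-2Q,\qquad Q=g_x+ug-\tfrac12(b_1u+b_0).\tag{7.1}$$
The derivative of $Q$ with respect to $u$, in the direction $f$, is $Q'f=f_{xx}+3uf_x+(3g-b_1/2)f$. Direct computation gives
$$Q'u_{xx}-Q_{xx}=-6u_xu_{xx}-6uu_x^2,$$
$$Q'p(u)=p'(u)(u_{xx}+3uu_x)-12uu_x^2+\big(3u_x-\tfrac12p'(u)\big)p(u).$$
The right sides add up to $(p'(u)-6u_x)Q=(b_1-6g)Q$.

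Without noise, the constraint $Q=0$ is therefore preserved. This is the reduction mentioned in the introduction. It is useful here because $g$ has only a simple pole where $u_x$ and $u^2$ have double poles.

Set $h=Q-V_{xx}$ and $G=g-V_x$. Itô's formula yields
$$dh=\big[h_{xx}+(b_1-6g)(h+V_{xx})+J\big]dt+\sum_j\Phi_j\,d\beta_j,\tag{7.2}$$
where
$$J=3\sum_j(f_jf_j'+uf_j^2),\qquad\Phi_j=3uf_j'+(3g-b_1/2)f_j.$$

Let $\bar h$ be the spatial mean of $h$, and let $H$ be the mean-zero primitive of $h-\bar h$. Define
$$\psi=(\phi+\epsilon)\exp\int_0^t(3G-2H)\,ds,\qquad a=V-2\int_0^t\bar h\,ds.$$
The function $\psi$ is $C^1$ in time and has no zeros before $\zeta$. By (7.1), $(u-V)_t=3G_x-2h$. Since $a_x=V_x$, it follows that
$$u=\frac{\psi_x}\psi+a,\qquad\chi:=G\psi=\psi_{xx}+2a\psi_x+a^2\psi,\qquad\psi_t=3\chi-2H\psi.\tag{7.3}$$
The second identity in (7.1) becomes
$$h\psi=\chi_x+a\chi+(a_x-b_1/2)(\psi_x+a\psi)-\tfrac12b_0\psi.\tag{7.4}$$

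### 7.2. The distance to the singularity

Suppose that $t<\zeta$ and that, up to time $t$,
$$\|\psi-\phi\|_{C^2}+\|a\|_{C^1}<\kappa.\tag{7.5}$$
Since $\operatorname{Im}\phi=\sin x$, the function $\operatorname{Im}\psi(t,\cdot)$ has exactly one zero $x(t)$ in $[-1,1]$, and $x(t)=O(\kappa)$. The real number $\ell(t)=\psi(t,x(t))$ starts at $\epsilon$ and cannot vanish. Hence $0<\ell\le C\kappa$.

On $[-1,1]$, we have both $|\psi|\ge\frac12|x-x(t)|$ and $|\psi|\ge\ell-2|x-x(t)|$. Elsewhere $|\psi|\ge\frac12$. Thus $|\psi|\ge c\rho$, where $\rho=\ell+\operatorname{dist}(x,x(t))$. By (7.3),
$$|u|+|g|+|G|\le\frac C\rho,\qquad|u_x|\le\frac C{\rho^2},\qquad\frac c\ell\le\|u\|_\infty\le\frac C\ell.\tag{7.6}$$

Put $q=\frac34-\frac\alpha2\ge\frac23$. Let $\tau$ be the first time at which $t=\zeta$, or (7.5) fails, or $\ell^q\|h\|\ge1$. By (7.4), $|h(0)|\le C/\rho$, so
$$\epsilon^q\|h(0)\|\le C\epsilon^{q-1/2}\le C\epsilon^{1/6}.\tag{7.7}$$
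In particular, $\tau>0$ for small $\epsilon$.

For $t<\tau$, at the point $x(t)$, we have
$$\psi_x=i+O(\kappa),\qquad\psi_t=-3+O(\kappa)+O(\ell^{1-q}).$$
The implicit function theorem gives
$$\dot\ell=\operatorname{Re}\psi_t-\frac{\operatorname{Re}\psi_x}{\operatorname{Im}\psi_x}\operatorname{Im}\psi_t.$$
Fix $\kappa$ so small that $-4\le\dot\ell\le-2$. Then
$$\tau\le\epsilon/2,\qquad\ell(s)\ge\ell(t)+2(t-s)\quad\text{for }s\le t<\tau.\tag{7.8}$$
It remains to show that $\tau=\zeta$ with high probability.

### 7.3. Closing the estimates

All estimates below are for times before $\tau$.

*The function $\psi$.* By (7.3)–(7.5), both $\chi_x$ and $h\psi$ differ from $\psi_{xxx}$ by uniformly bounded functions. Differentiating the last equation in (7.3) gives
$$(\partial_t-\partial_x^2)\psi_x=S_1+S_2,\qquad\|S_1\|_\infty\le C,\qquad S_2=2\bar h\psi-2H\psi_x.$$
Here $\|S_2\|_{H^1}\le C\|h\|\le C\ell^{-q}$. Heat kernel bounds and (7.8) imply
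$$\|\psi_x(t)-e^{t\Delta}\phi'\|_{C^1}\le C\int_0^t\big[(t-s)^{-1/2}+(t-s)^{-1/4-q}\big]ds\le C\epsilon^{\alpha/2}.$$
Also $|\psi_t|+|\bar h|\le C\ell^{-q}$. Consequently
$$\|\psi-\phi\|_{C^2}+\|a-V\|_{C^1}\le C\epsilon^{\alpha/2}.\tag{7.9}$$

*The drift of $h$.* We have
$$gV_{xx}=(GV_x+\tfrac12V_x^2)_x-G_xV_x,\qquad G_x=h-ug+\tfrac12(b_1u+b_0).$$
Moreover, $f_jf_j'=\frac12(f_j^2)'$. By (7.6), the drift in (7.2) therefore has the form $h_{xx}+F_1+(F_2)_x$, with
$$\|F_1\|_{L^1}\le C\ell^{-1/2-q},\qquad\|F_2\|\le C\ell^{-1/2}.$$
For $0<r\le1$, we use
$$\|e^{r\Delta}F\|\le Cr^{-1/4}\|F\|_{L^1},\qquad\|e^{r\Delta}F_x\|\le Cr^{-1/2}\|F\|.$$
Let $I(t)=\sum_j\int_0^te^{(t-s)\Delta}\Phi_j\,d\beta_j$. Duhamel's formula, (7.7) and (7.8) give
$$\ell(t)^q\|h(t)-I(t)\|\le C\epsilon^{1/6}+C\int_0^t(t-s)^{-3/4}ds\le C\epsilon^{1/6}.\tag{7.10}$$

*The stochastic integral.* At time $s$, put $\tilde f_j=f_j-f_j(x(s))$ and write
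$$uf_j'=(u\tilde f_j)_x-u_x\tilde f_j.$$
Multiplication by a $C^{2\alpha}$ function is bounded on $H^\alpha$, and interpolation in (7.6) gives $\|u\|_{H^\alpha}\le C\ell^{-1/2-\alpha}$. Since $|\tilde f_j|\le C\|f_j\|_{C^{2\alpha}}\rho^\alpha$, we also have
$$\|u_x\tilde f_j\|_{L^1}+\|(3g-b_1/2)f_j\|_{L^1}\le C\|f_j\|_{C^{2\alpha}}\ell^{\alpha-1}.$$
Using $\|e^{r\Delta}F_x\|\le Cr^{(\alpha-1)/2}\|F\|_{H^\alpha}$, we obtain
$$\sum_j\|e^{r\Delta}\Phi_j(s)\|^2\le C\big[r^{\alpha-1}\ell(s)^{-1-2\alpha}+r^{-1/2}\ell(s)^{2\alpha-2}\big].$$

For $i\ge1$, let $\ell_i=2^{-i}\epsilon$ and $\tau_i=\tau\wedge\inf\{t:\ell(t)\le\ell_i\}$. Fix $t\le1$. For $s<t\wedge\tau_i$, put $r=t\wedge\tau_i-s$. Then $t-s\ge r$ and $\ell(s)\ge\ell_i+r$, so
$$\begin{aligned}\int_0^{t\wedge\tau_i}(t-s)^{-\alpha/2}&\sum_j\|e^{(t-s)\Delta}\Phi_j(s)\|^2ds\\&\le C\int_0^\infty r^{-\alpha/2}\Big[\frac{r^{\alpha-1}}{(\ell_i+r)^{1+2\alpha}}+\frac{r^{-1/2}}{(\ell_i+r)^{2-2\alpha}}\Big]dr\le C\ell_i^{-3/2+3\alpha/2}.\end{aligned}$$
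The last step uses $\alpha\le\frac16$. Lemma A.1(b), with $\gamma=\alpha/4$ and integrands $1_{\{s<\tau_i\}}\Phi_j$, gives
$$\mathbf E\sup_{t<\tau_i}\|I(t)\|\le C\ell_i^{\alpha/4-q}.$$
Summing over the ranges $\ell_i<\ell\le2\ell_i$, we conclude that
$$\mathbf E\sup_{t<\tau}\ell(t)^q\|I(t)\|\le C\epsilon^{\alpha/4}.\tag{7.11}$$

### 7.4. Proof of Theorem 3.8

By (7.11) and Lemma A.1(a), with probability at least $1-C\epsilon^{\alpha/8}$ we have
$$\sup_{t\le\epsilon}\|V\|_{C^1}\le\kappa/2,\qquad\sup_{t<\tau}\ell^q\|I\|\le\tfrac12.$$
Work on this event, with $\epsilon$ small. By (7.9), the left side of (7.5) stays below $3\kappa/4$. By (7.10), $\ell^q\|h\|$ stays below $\frac34$. Continuity forces $\zeta=\tau\le\epsilon/2$.

Thus $\|u\|_\infty\to\infty$, and $\ell\to0$ by (7.6). The bounds on $\dot\ell$ give $2(\zeta-t)\le\ell(t)\le4(\zeta-t)$. Together with (7.6), this proves the theorem for smooth data and noise.

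In general, truncate the sum defining $W$, and replace $f_j$ and $V_0$ by their Fejér means. This preserves our bounds on $(f_j)$ and $V_0$. The approximations converge in $\ell^2(C^\alpha)$ and $C^1$, respectively. By Lemma A.1(a), the convolutions converge uniformly on $[0,1]$, almost surely along a subsequence.

By Fatou's lemma, with probability at least $1-C\epsilon^{\alpha/8}$ the conclusion holds for infinitely many of these approximations. Let $\zeta'\le\epsilon/2$ be a limit point of their lifetimes. Continuous dependence gives $\zeta\le\zeta'$ and
$$c\le(\zeta'-t)\|u(t)\|_\infty\le C\qquad\text{for }t<\zeta.$$
The upper bound forces $\zeta=\zeta'$. Choosing $\epsilon$ small in terms of $\delta$ finishes the proof. ∎

### 7.5. Proof of Theorem 3.4 under (B)

The functions $\sigma_ke^{ikx}$ and $i\sigma_ke^{ikx}$ satisfy the hypothesis of Theorem 3.8 for small $\alpha$. So there is a ball $\{\|u-u_*\|_{C^1}\le5\varrho\}$ from which explosion occurs by time $T/2$ with probability at least $\frac12$. We steer the solution into this ball.

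Let $\|u_0\|_\infty\le R$, and require $\|Z\|_{C^1}\le\varrho$ up to a small time $t_1<T/4$. By (4.4), $u(t_1)-Z(t_1)$ then lies in a bounded subset of $C^{3/2}$ that does not depend on $u_0$. This set is relatively compact in $C^1$. Hence $u(t_1)$ is within $2\varrho$, in $C^1$, of one of finitely many trigonometric polynomials $\pi_i$.

Choose a trigonometric polynomial $\pi_i'$ within $\varrho$ of $u_*-\pi_i$. Require the restarted convolution to stay within $\varrho$ of $(s/t_2)\pi_i'$ for $s\le t_2$. If $t_2<T/4$ is small, (4.4) gives $\|u(t_1+t_2)-u_*\|_{C^1}\le5\varrho$. By (4.5), each of these finitely many events has positive probability. The Markov property now gives (3.5). ∎

## 8. Conclusion

For finitely many sites, dangerous initial conditions occupy little volume, and noise prevents the process from concentrating on them. This is enough to obtain uniform ergodicity and the exact moment threshold, without constructing a Lyapunov function. In the continuum, a moving singularity can reach the spatial domain, and the noises considered here do not deflect it.

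Two questions remain open. First, we expect that $\zeta<\infty$ almost surely throughout Theorem 3.4. Outside the setting of Theorem 3.7, we have not excluded escape to infinity in infinite time on some event.

Second, space-time white noise is not covered. The estimates of Section 7 lose their gain at $\alpha=0$. This suggests that rougher noise changes the speed of the singularity at every scale. Whether it thereby restores stability is the natural next problem.

## Appendix A

**Lemma A.1.** *Let $d=1$ and $0<\alpha<1$.*

*(a) If $W=\sum f_j\beta_j$ and $\Sigma^2=\sum\|f_j\|_{C^\alpha}^2<\infty$, then $Z$ has continuous paths in $C^1$, and*
$$\mathbf E\sup_{s\le t}\|Z(s)\|_{C^1}\le C\Sigma\,t^{\alpha/8}\qquad(t\le1).$$

*(b) Let $0<\gamma<\frac12$, and let the $\Phi_j$ be predictable. Suppose that, for a constant $\Lambda$ and every $t\le1$, almost surely*
$$\int_0^t(t-s)^{-2\gamma}\sum_j\|e^{(t-s)\Delta}\Phi_j(s)\|_{L^2}^2\,ds\le\Lambda^2.$$
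*Then $I(t)=\sum_j\int_0^te^{(t-s)\Delta}\Phi_j\,d\beta_j$ satisfies $\mathbf E\sup_{t\le1}\|I(t)\|_{L^2}\le C_\gamma\Lambda$.*

*Proof.* (a) We have $\|e^{r\Delta}f\|_{C^{1+\alpha/2}}\le Cr^{-1/2+\alpha/4}\|f\|_{C^\alpha}$. By Itô's isometry, the increments of the Gaussian fields $Z$ and $Z_x$ have standard deviation at most
$$C\Sigma\big(|x-x'|^{\alpha/2}+|t-t'|^{\alpha/4}\big).$$
Since $Z(0)=0$, Kolmogorov's criterion gives the claim.

(b) The factorization formula [7, Chapter 5] reads
$$I(t)=\frac{\sin\pi\gamma}\pi\int_0^t(t-s)^{\gamma-1}e^{(t-s)\Delta}U(s)\,ds,\qquad U(s)=\sum_j\int_0^s(s-r)^{-\gamma}e^{(s-r)\Delta}\Phi_j(r)\,d\beta_j(r).$$
Take $m>1/\gamma$. The Burkholder–Davis–Gundy inequality gives $\mathbf E\|U(s)\|_{L^2}^m\le C\Lambda^m$. Hölder's inequality gives $\sup_{t\le1}\|I(t)\|_{L^2}^m\le C\int_0^1\|U(s)\|_{L^2}^m\,ds$. Taking expectations proves the claim. ∎
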